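\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}

\title{Huppert's $\rho$--$\sigma$ Problem for Class Sizes in Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite group in which no conjugacy class size has more than $\sigma$ distinct prime divisors.
We prove that at most $3\sigma$ primes divide the class sizes of $G$.
By examples of Casolo and Dolfi the constant $3$ cannot be lowered, so this determines the best constant in Huppert's $\rho$--$\sigma$ problem for conjugacy classes, both for soluble groups and for all finite groups.
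\end{abstract}

\section{Introduction}

If many primes divide the class sizes of a finite group $G$, how many of them must divide a single class size?
For $x\in G$ let $\rho(x)$ be the set of primes dividing $|x^G|$, and put
\[
 \rho(G)=\bigcup_{x\in G}\rho(x),\qquad \sigma(G)=\max_{x\in G}|\rho(x)|.
\]
In parallel with his conjecture on character degrees, Huppert asked whether $|\rho(G)|\leq 2\sigma(G)$ for soluble groups (see \cite{Hup91} and the survey \cite{CamCam}).
Casolo proved this inequality for a large class of groups, which includes the perfect groups \cite{Cas}.
However Casolo and Dolfi found metabelian groups for which $|\rho(G)|/\sigma(G)$ is arbitrarily close to $3$, and showed that $|\rho(G)|\leq 3\sigma(G)$ when $G$ is metanilpotent \cite{CasDol96}.
This left the problem of whether $3$ is the right constant in general.
We show that it is.

\begin{thm}[\textbf{Main Theorem}]\label{Main}
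Every finite group $G$ contains elements $x$ and $y$ such that
\[
 |\rho(G)|\leq 2|\rho(x)|+|\rho(y)|.
\]
In particular $|\rho(G)|\leq 3\sigma(G)$.
\end{thm}

For soluble groups Zhang proved that $|\rho(G)|\leq 4\sigma(G)$ \cite{Zhang}.
For arbitrary finite groups Moret\'o gave a quadratic bound \cite{Mor}, and Casolo and Dolfi a linear one \cite{CasDol07}.
As far as we know, no constant below $4$ had been obtained, even for soluble groups.

As in the earlier work, the difficulty lies with the following primes.

\begin{df}
A prime $p$ is a Burnside prime for $G$ if $N_G(P)=C_G(P)$ for a Sylow $p$-subgroup $P$ of $G$.
\end{df}

Casolo showed that any other prime divides the class size of at least half of the elements of $G$ \cite{Cas}.
Our proof differs from the earlier ones in that a random element $x$ is used for the Burnside primes as well.
If such a prime $p$ usually fails to divide $|x^G|$, then $x$ often centralises exactly one Sylow $p$-subgroup, in $G$ and in each quotient along a chief series.
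We prove that all the primes of $\rho(G)$ for which this happens, and which do not divide the order of $x$, divide one common class size, with the possible exception of $2$ or $3$.
This class provides the element $y$.

Here we follow the approach which Brough used to recognise abelian Sylow subgroups from class sizes \cite{Brough}.
A class size coprime to $p$ is read as the statement that an element centralises a Sylow $p$-subgroup.
The centralising condition is then used to show that the simple factors of a chief factor cannot be permuted, and this leaves a question about one simple group, which is answered by the Classification of Finite Simple Groups.
In our setting this reduction leads to soluble linear groups, where we rely on Yang's theorems on regular orbits \cite{Yang1,Yang2}.

All groups are finite, apart from the algebraic groups in Section 3.
By Burnside's transfer theorem, $p$ is a Burnside prime exactly when $G$ has abelian Sylow $p$-subgroups and a normal $p$-complement, so the property passes to subgroups and quotients.
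Since a group is not the union of the conjugates of a proper subgroup, $p\in\rho(G)$ exactly when a Sylow $p$-subgroup is not central.
We use the standard facts on coprime action without comment.

\section{Preliminary results}

Lemmas~\ref{Average} and \ref{Half} are the two counting arguments needed in Section 5.
Lemma~\ref{RigidFactors} describes the elements which escape the second count.
Lemma~\ref{Overgroups} will be applied in Section 4 to imprimitive linear groups.

The first lemma is Casolo's argument from \cite{Cas}, applied to a coset.

\begin{lm}\label{Average}
Let $K\lhd G$ contain a Sylow $r$-subgroup $R$ of $G$, and let $a\in G$.
The proportion of elements $x\in aK$ with $r\notin\rho(x)$ is at most $1/|N_K(R):C_K(R)|$.
\begin{proof}
There are $|K:N_K(R)|$ Sylow $r$-subgroups, and each is centralised by at most $|C_K(R)|$ elements of $aK$.
\end{proof}
\end{lm}

\begin{df}
Fix a chief series $1=G_0<G_1<\dots<G_n=G$, and let $p$ be a Burnside prime for $G$.
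An element $x$ is $p$-rigid if, for every $i$, it centralises exactly one Sylow $p$-subgroup of $G/G_i$.
\end{df}

\begin{lm}\label{Half}
Let $p$ be a Burnside prime for $G$, let $K$ be a term of the chief series with $G/K$ abelian, and let $a\in G$.
Among the elements of $aK$ which are not $p$-rigid, at least half have class size divisible by $p$.
\begin{proof}
Let $f_i(x)$ be the number of Sylow $p$-subgroups of $G/G_i$ which are centralised, or equivalently normalised, by $x$.
The fibres of the natural map from the Sylow $p$-subgroups of $G/G_i$ to those of $G/G_{i+1}$ are the orbits of $G_{i+1}$.
By the orbit counting lemma for cosets, the elements of $xG_{i+1}$ have on average one fixed point on each fibre which $x$ stabilises.
Hence the average of $f_i$ on $xG_{i+1}$ is $f_{i+1}(x)$.

If $x\in aK$ is not $p$-rigid, call the largest $i$ with $f_i(x)\neq 1$ its level.
As $G/K$ is abelian we have $G_{i+1}\leq K$.
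On the coset $xG_{i+1}$ each $f_j$ with $j>i$ is constantly $1$, so the elements of level $i$ in this coset are those with $f_i\neq 1$.
Since $f_i$ has average $1$ there, it takes the value $0$ at least as often as it takes a value greater than $1$.
An element with $f_i=0$ centralises no Sylow $p$-subgroup of $G$.
The result follows by summing over the levels and the cosets.
\end{proof}
\end{lm}

\begin{lm}\label{RigidFactors}
Let $x$ be $p$-rigid, and let $P$ be the Sylow $p$-subgroup of $G$ which it centralises.
Then $P\leq Z(C_G(x))$, and $P$ centralises $C_M(x)$ for each factor $M=G_{i+1}/G_i$.
\begin{proof}
The image of $P$ is the only Sylow $p$-subgroup of $C_{G/G_i}(x)$.
It is therefore normal in this group, and so central as $p$ is a Burnside prime.
\end{proof}
\end{lm}

\begin{df}
Let $H$ be a soluble group, $P$ a Sylow $p$-subgroup of $H$ and $x\in C_H(P)$.
Regard $H$ as a group with operators $P\langle x\rangle$.
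We say that $x$ dominates $P$ if, on each composition factor of this operator group, either $P$ acts trivially or $x$ has no non-trivial fixed point.
\end{df}

By the Jordan--H\"older theorem this property passes to quotients of $H$ and to subgroups containing $P\langle x\rangle$.
It implies that if $M$ is an abelian $P\langle x\rangle$-invariant $p'$-subgroup of $H$, then $x$ has no non-trivial fixed point on any $P\langle x\rangle$-invariant quotient of $[M,P]\cong M/C_M(P)$.

\begin{lm}\label{Overgroups}
Suppose that $x$ dominates the Sylow $p$-subgroup $P$ of the soluble group $H$.
If $x\in Y\leq H$ and $p$ does not divide $|H:Y|$, then $P\leq Y$.
\begin{proof}
We use induction on $|H|$, and may assume $Y\neq H$.
Let $M$ be a minimal normal subgroup of $H$.
By induction in $H/M$ we have $P\leq YM$, so we are done by induction unless $H=YM$.
In that case $Y\cap M=1$, the group $M$ has order coprime to $p$, and $P^m\leq Y$ for some $m\in M$.
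Now $[P^m,x]\leq Y\cap M=1$, so both $x$ and $x^{m^{-1}}$ centralise $P$.
Thus $[x,m^{-1}]\in C_M(P)$, which says that $x$ fixes the image of $m$ in $M/C_M(P)$.
It follows that $m\in C_M(P)$ and $P=P^m\leq Y$.
\end{proof}
\end{lm}

\section{Simple groups}

In this section we show that if $p\geq 5$ and there is a $p$-rigid $p'$-element, then a Sylow $p$-subgroup centralises the non-abelian factors of the chief series.

\begin{lm}\label{Simple}
Let $S$ be a non-abelian simple group, and let $p\geq 5$ be a prime not dividing $|S|$.
Let $\alpha$ and $y$ be commuting automorphisms of $S$, where $\alpha$ has order $p$ and $y$ has order coprime to $p$.
Then $\alpha$ does not centralise $C_S(y)$.
\begin{proof}
The outer automorphism group of an alternating group, a sporadic group or the Tits group has order at most $4$.
Hence $S=[\bG^\phi,\bG^\phi]$ for a simple algebraic group $\bG$ of adjoint type and a Steinberg endomorphism $\phi$.

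Let $\Aut_1(\bG)$ be the group generated by the bijective endomorphisms of $\bG$.
We use the following facts from \cite[Sections 1.15, 2.1 and 2.5]{CFSG}.
Restriction gives an isomorphism $C_{\Aut_1(\bG)}(\phi)/\langle\phi\rangle\cong\Aut(S)$.
There is a homomorphism $\deg:\Aut_1(\bG)\to\mathbb{Z}$ whose kernel consists of the automorphisms of $\bG$ as an algebraic group, and the elements of positive degree are Steinberg endomorphisms.
The centraliser of $\phi$ in the kernel of $\deg$ is an extension of $\bG^\phi$ by a group of order dividing $6$.

The group $\bG^\phi/S$ either has order at most $4$, or is cyclic of order dividing $n$ with $S=PSL_n(q)$ or $PSU_n(q)$.
In the second case $p>n$, as $p$ does not divide $|S|$.
So in both cases $\bG^\phi$ is a $p'$-group and $\alpha$ acts trivially on $\bG^\phi/S$.

Let $A$ and $B$ be the preimages in $C_{\Aut_1(\bG)}(\phi)$ of the cyclic groups $\langle y,\alpha\rangle$ and $\langle y\rangle$.
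Then $A$ is abelian and $|A:B|=p$.
The kernel of $\deg$ on $A$ is a finite $p'$-group which embeds in $A/\langle\phi\rangle$, so it is a cyclic subgroup $\langle u\rangle$ of $B$.
Therefore
\[
 A=\langle u\rangle\times\langle F\rangle\quad\text{and}\quad B=\langle u\rangle\times\langle F^p\rangle
\]
for some Steinberg endomorphism $F$.

Suppose that $\alpha$ centralises $C_S(y)$.
By coprime action it centralises $C_{\bG^\phi}(y)$, that is $C_{\bG}(B)=C_{\bG}(A)$.
The connected $F$-stable group $\bH=C_{\bG}(u)^\circ$ then satisfies $\bH^{F^p}=\bH^F$.
Moreover $\bH\neq 1$, because a connected linear algebraic group which has an automorphism with finitely many fixed points is soluble \cite[10.12]{Stein}.

Let $\bT$ be an $F$-stable maximal torus of $\bH$, and assume first that $\bT\neq 1$.
We have $|\bT^{F^j}|=\prod|\lambda^j-1|$, where $\lambda$ runs over the eigenvalues of $F$ on the character group of $\bT$.
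Each $\lambda$ satisfies $|\lambda|\geq\sqrt2$, and so
\[
 |\lambda^p-1|\geq|\lambda|^5-1>|\lambda|+1\geq|\lambda-1|.
\]
Thus $\bT^{F^p}\neq\bT^F$, a contradiction.

If $\bT=1$ then $\bH$ is unipotent, so as a variety it is an affine space of positive dimension.
The Lefschetz trace formula holds for an endomorphism some power of which is a Frobenius map \cite[Section 11]{DL}.
It gives a number $\lambda$ with $|\bH^{F^j}|=\lambda^j$ for all $j\geq 1$.
These orders are unbounded, so $\lambda>1$ and again $\bH^{F^p}\neq\bH^F$.
\end{proof}
\end{lm}

The restriction on $p$ is needed, since a field automorphism of $Sz(8)$ centralises a self-centralising subgroup of order $5$.
The next proof is modelled on \cite[Section 4, Step 7]{Brough}.

\begin{prop}\label{NonAbelian}
Let $p\geq 5$ be a Burnside prime for $G$, let $P$ be a Sylow $p$-subgroup and let $x\in C_G(P)$ be a $p'$-element.
If $M$ is a non-abelian chief factor of $G$ and $P$ centralises $C_M(x)$, then $P$ centralises $M$.
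\begin{proof}
As $G$ has a normal $p$-complement, $M$ is a $p'$-group.
Let $S,S^x,\dots,S^{x^{m-1}}$ be a cycle of $x$ on the simple factors of $M$.
The fixed points of $x$ in their product are the elements
\[
 ss^x\cdots s^{x^{m-1}},\qquad s\in C_S(x^m).
\]
A group with a fixed-point-free automorphism is soluble \cite{Rowley}, so $C_S(x^m)\neq 1$.
Now $P$ permutes the cycles of $x$ and centralises the elements above, hence it stabilises this cycle.
A permutation of $m$ points which commutes with an $m$-cycle is a power of it, and $p$ does not divide $m$.
Thus $P$ normalises $S$, and so it centralises $C_S(x^m)$.
By Lemma~\ref{Simple} it centralises $S$.
\end{proof}
\end{prop}

\section{Soluble linear groups}

We now look for vectors which are fixed by no Sylow subgroup for a given set of primes.
The following condition passes to subsets of $\pi$, and to subgroups and quotients of $G$.

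\begin{df}
A set $\pi$ of Burnside primes for $G$ is admissible if either $2,3\notin\pi$, or $G$ is soluble with abelian Sylow $2$-subgroups and abelian Sylow $3$-subgroups.
\end{df}

\subsection{The primitive groups}

We recall the structure of a primitive soluble linear group.
The first three parts below come from \cite[Sections 1 and 2]{ManzWolf} and are collected in \cite{Yang1}.
The last part is the main result of \cite{Yang1,Yang2}.

\begin{thm}\label{Structure}
Let $q$ be a prime, and let the soluble group $X$ act faithfully, irreducibly and primitively on a finite $\F_q$-space $W$.
Then $X$ has commuting normal subgroups $U$ and $E$, where $U$ is cyclic, $E$ is a (possibly empty) direct product of extraspecial groups for distinct primes, and $Z=E\cap U$ is the centre of $E$.
Writing $|E:Z|=e^2$, the following hold.
\begin{enumerate}
 \item The group $U$ spans a field $\F$ of endomorphisms of $W$, and $e$ divides $\dim_\F W$.
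 \item The $X$-module $E/Z$ is completely reducible, and the kernel of $C_X(U)$ on it is $EU$.
 \item If $e=1$, then $\dim_\F W=1$.
 \item If $e\notin\{1,2,3,4,8,9,16\}$, then $X$ has a regular orbit on $W$.
\end{enumerate}
\end{thm}

\begin{prop}\label{Primitive}
In the setting of Theorem~\ref{Structure} assume that $e>1$.
Let $\pi$ be an admissible set of prime divisors of $|X|$ with $q\notin\pi$.
Then some non-zero vector of $W$ is fixed by no Sylow $p$-subgroup of $X$ for any $p\in\pi$.
\begin{proof}
By Theorem~\ref{Structure} we can assume that $e\in\{2,3,4,8,9,16\}$.
Then $E$ is a non-abelian $r$-group with $r\in\{2,3\}$, so every prime in $\pi$ is at least $5$.
Put $k=|\F|$ and $d=\dim_\F W$, so that $k\geq r+1$ and $d\geq e$.
For each $p\in\pi$ choose $g\in X$ of order $p$, and let $\epsilon_p$ be the proportion of non-zero vectors fixed by some conjugate of $g$.
It is enough to show that $\sum\epsilon_p<1$.

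Let $\overline X$ be the group induced by $X$ on $E/Z$, so that $O_r(\overline X)=1$.
The group $X/C_X(U)$ is abelian and $C_X(U)/EU$ embeds in $\overline X$.
By the coprime action of $g$ on the normal $p$-complement of $X$ we get $|g^X|\leq c\,|U:C_U(g)|$, where $c=1$ if $\overline g=1$, and $c=e^2|\overline X:C_{\overline X}(\overline g)|$ otherwise.
Hence
\begin{equation}\label{eps}
 \epsilon_p\leq c\,|U:C_U(g)|\,\frac{|C_W(g)|}{|W|}.
\end{equation}

\underline{Claim:} if $\overline g\neq 1$, then either $e\in\{4,8,16\}$ and $c=e^2$, or $e=9$, $p=5$ and $c\leq 16\cdot 81$.

Suppose $r=2$.
Then $e\geq 4$ and $\overline X$ embeds in $Sp_8(2)$, which has order $2^{16}\cdot3^5\cdot5^2\cdot7\cdot17$.
Thus $p\in\{5,7,17\}$, and $\overline g$ centralises $O_\ell(\overline X)$ for $\ell=5,7,17$.
Assume that it acts non-trivially on $Q=O_3(\overline X)$.
The orders of $3$ modulo $5$, $7$ and $17$ are $4$, $6$ and $16$, and a Sylow $3$-subgroup $C_3\times(C_3\wr C_3)$ of $Sp_8(2)$ is generated by three elements.
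So $p=5$ and $Q$ is elementary abelian of order $3^4$.
Then $E/Z$ is the sum of four homogeneous components for $Q$, each of dimension $2$.
An element of order $5$ must stabilise and centralise each of them, contrary to $\overline g\neq1$.
Therefore $\overline g$ centralises the Fitting subgroup of $\overline X$, and so lies in $O_p(\overline X)$.
This subgroup is central as $p$ is a Burnside prime, and so $c=e^2$.

Suppose $r=3$.
Then $e=9$ and $p=5$, and $\overline X$ embeds in the group $GSp_4(3)$ of order $2^8\cdot3^4\cdot5$.
Let $Q_2$ and $Q_3$ be $\overline g$-invariant Sylow subgroups of the normal $5$-complement of $\overline X$, for the primes $2$ and $3$.
The class size of $\overline g$ is the product of the two indices $|Q_\ell:C_{Q_\ell}(\overline g)|$, each of which is congruent to $1$ modulo $5$.
A Sylow $3$-subgroup of $GSp_4(3)$ is non-abelian of order $3^4$, so $\overline g$ centralises $Q_3$.
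The index for $Q_2$ is less than $2^8$, because a Sylow $2$-subgroup of $GSp_4(3)$ contains the scalar $-1$.
It is therefore at most $16$, and the claim is proved.

We now estimate $\epsilon_p$ in three cases.

\underline{Case 1: $g$ centralises $U$ and $E/Z$.}
Then $g\in EU$, so $g\in U$ and $\epsilon_p=0$.

\underline{Case 2: $g$ does not centralise $U$.}
Then $g$ induces an automorphism of order $p$ of $\F$.
Write $k=k_0^p$.
We have $|C_W(g)|=k_0^d$ by Galois descent, and $|U:C_U(g)|\leq (k-1)/(k_0-1)<2k_0^{p-1}$.
By the claim $c\leq 2^{4(e-2)}$, so (\ref{eps}) gives
\[
 \epsilon_p\leq 2c\,k_0^{-(p-1)(d-1)}\leq 2c\,2^{-(p-1)(e-1)}\leq 2^{2-p}.
\]
These primes contribute at most $2^{-3}+2^{-5}+2^{-7}+\dots=1/6$ to the sum.

\underline{Case 3: $g$ centralises $U$ but not $E/Z$.}
The group $E_1=[E,g]Z$ is extraspecial of order $rf^2$, where $f$ divides $e$ and $f^2\equiv 1$ modulo $p$.
Thus $(f,p)$ is one of
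\[
 (4,5),\quad(8,7),\quad(9,5),\quad(16,5),\quad(16,17).
\]
An irreducible character of $E_1\langle g\rangle$ which is non-trivial on $Z$ has degree $f$, and has absolute value $1$ on the non-trivial powers of $g$ \cite[V.17.13]{Huppert}.
So the fixed space of $g$ in the corresponding module has dimension at most $\lfloor(f+p-1)/p\rfloor$, which is at most $f/4$ for each of the five pairs.
The $q'$-group $E_1\langle g\rangle$ acts $\F$-linearly on $W$, with $Z$ acting faithfully by scalars.
Hence $\dim_\F C_W(g)\leq d/4$ and $\epsilon_p\leq c\,k^{-3e/4}$.
The resulting bounds are as follows.
\begin{center}
\begin{tabular}{c|c|c|c|c}
$e$ & $4$ & $8$ & $9$ & $16$\\
\hline
Possible primes $p$ & $5$ & $5,7$ & $5$ & $5,7,17$\\
\hline
Bound for each $\epsilon_p$ & $16/27$ & $64/729$ & $1296/4^{6}$ & $256/3^{12}$\\
\end{tabular}
\end{center}
These primes contribute at most $16/27$ to the sum.

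As $1/6+16/27<1$, the proof is complete.
\end{proof}
\end{prop}

\subsection{The irreducible groups}

Proposition~\ref{Primitive} fails for $e=1$, because in the group of all semilinear maps of a field every vector is fixed by a conjugate of the Galois group.
A dominating element removes this obstruction.

\begin{prop}\label{Irreducible}
Let $q$ be a prime, and let the soluble group $H$ act faithfully and irreducibly on a finite $\F_q$-space $V$.
Let $\pi$ be an admissible set of prime divisors of $|H|$ with $q\notin\pi$.
Suppose that a $\pi'$-element $x$ centralises an abelian Hall $\pi$-subgroup $A$ of $H$, and dominates its Sylow $p$-subgroup $A_p$ for each $p\in\pi$.
Then some vector of $V$ is fixed by no Sylow $p$-subgroup of $H$ for any $p\in\pi$.
\begin{proof}
Write $V=\bigoplus_{\omega\in\Omega}W_\omega$, where $H$ permutes the summands transitively and the stabiliser $H_\omega$ induces a primitive irreducible group $X_\omega$ on $W_\omega$.
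The support of a vector is the set of $\omega$ at which its component is non-zero.
Let $\pi_1$ be the set of $p\in\pi$ for which $A_p$ acts non-trivially on $\Omega$, and put $\pi_2=\pi\setminus\pi_1$.

The group $A$ permutes the cycles of $x$ on $\Omega$.
Choose one cycle from each $A$-orbit, and let $\Sigma$ be their union.
If $A_p$ stabilises $\Sigma$ then it stabilises each chosen cycle, and so every cycle as $A$ is abelian.
The cycles have length coprime to $p$, so as in Proposition~\ref{NonAbelian} it follows that $A_p$ acts trivially on $\Omega$.
Thus for $p\in\pi_1$ the stabiliser of $\Sigma$ contains $x$ but not $A_p$, and by Lemma~\ref{Overgroups} its index is divisible by $p$.
Hence every vector with support $\Sigma$ has the required property for the primes in $\pi_1$.

Fix $\omega\in\Sigma$.
For $p\in\pi_2$ the normal subgroup $O^{p'}(H)$ stabilises every summand.
It is non-trivial, so by transitivity it acts non-trivially on each of them.
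Therefore every Sylow $p$-subgroup of $H$ induces a non-trivial Sylow $p$-subgroup of $X_\omega$.
If $X_\omega$ has $e>1$, we finish by taking a vector with support $\Sigma$ whose component at $\omega$ is given by Proposition~\ref{Primitive} for the set $\pi_2$.

Assume that $e=1$.
Then each summand $W_\nu$ is one-dimensional over a field $\F^{(\nu)}$ of endomorphisms, of order $q^n$ say, and these fields can be chosen so that $H$ permutes them by conjugation.
Let $T\leq GL(V)$ be the direct product of their multiplicative groups, and let $T_\Sigma$ be the product over $\nu\in\Sigma$.
The group $T_\Sigma$ acts regularly on the vectors with support $\Sigma$.

Let $p\in\pi_2$ and $P=A_p$.
We show that the proportion of these vectors which are fixed by a Sylow $p$-subgroup is at most $1/(2^p-1)$.
This is enough, since the sum of these numbers over all primes is less than $1$.

Let $N$ be the normal $p$-complement of $H$ and put $R=[N,P]$.
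Then $O^{p'}(H)=RP$, so $R$ is transitive on the Sylow $p$-subgroups.
Also $R=[R,P]$ lies in the derived subgroup of $RP$, which acts semilinearly on each summand, and so $R\leq T$.
We can therefore assume that $P$ itself fixes a vector $v_0$ with support $\Sigma$.
Let $C=C_{T_\Sigma}(P)$, and let $R_\Sigma$ be the projection of $R$ to $T_\Sigma$.
The vectors with support $\Sigma$ which are fixed by a Sylow $p$-subgroup form the orbit of $v_0$ under $R_\Sigma C$, so we must bound $|T_\Sigma:R_\Sigma C|$ from below.
The group $R_\Sigma C/C$ is a $P\langle x\rangle$-invariant quotient of $R=[R,P]$.
As $x$ dominates $P$, every element of $R_\Sigma C$ which commutes with $x$ lies in $C$.

Let $p^b$ be the $p$-part of $n$, and let $\F'$ be the subfield of $\F^{(\omega)}$ of order $q^{p^b}$.
Since $P$ acts non-trivially on $W_\omega$ and fixes a non-zero vector there, it induces a non-trivial $p$-group of automorphisms of $\F^{(\omega)}$.
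So $b\geq1$ and $P$ acts non-trivially on $\F'$.
Let $m$ be the length of the cycle of $x$ through $\omega$.
Then $x^m$ induces a $p'$-automorphism of $\F^{(\omega)}$, which is trivial on $\F'$.
Hence for non-zero $t\in\F'$ the element
\[
 \widehat t=t\,t^x\cdots t^{x^{m-1}}\in T_\Sigma
\]
commutes with $x$.
If $\widehat t\in R_\Sigma C$ then $\widehat t\in C$, so $t$ is fixed by $P$ and lies in the subfield of order $q^{p^{b-1}}$.
As $t\mapsto\widehat t$ is a homomorphism, we conclude that
\[
 |T_\Sigma:R_\Sigma C|\geq\frac{q^{p^b}-1}{q^{p^{b-1}}-1}\geq 2^p-1.\qedhere
\]
\end{proof}
\end{prop}

\section{The Main Theorem}

We first combine the last two sections to obtain the element $y$ of Theorem~\ref{Main}.

\begin{thm}\label{OneClass}
Fix a chief series of $G$, and let $\pi\subseteq\rho(G)$ be an admissible set of Burnside primes.
Suppose that some $\pi'$-element $x$ is $p$-rigid for every $p\in\pi$.
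Then $\pi\subseteq\rho(y)$ for some $y\in G$.
\begin{proof}
For $p\in\pi$ let $A_p$ be the Sylow $p$-subgroup centralised by $x$.
By Lemma~\ref{RigidFactors} these subgroups lie in $Z(C_G(x))$, so their product $A$ is an abelian Hall $\pi$-subgroup of $G$.
Let $L$ be the normal closure of $A$, and put $H=L\langle x\rangle$.

If $G$ is not soluble then every prime in $\pi$ is at least $5$.
So by Lemma~\ref{RigidFactors} and Proposition~\ref{NonAbelian} the group $L$ centralises each non-abelian factor of the chief series, and thus covers none of them.
It follows that each non-trivial factor $M=(L\cap G_{i+1})/(L\cap G_i)$ is $G$-isomorphic to an abelian factor of the series.
In particular $H$ is soluble.
If $M$ is a $p$-group then $A_p$ centralises it.
Otherwise $M=C_M(A_p)\times[M,A_p]$, and $x$ has no non-trivial fixed point on $[M,A_p]$ by Lemma~\ref{RigidFactors}, and so none on any invariant section of this finite abelian group.
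As $A_p$ centralises $H/L$, we see that $x$ dominates $A_p$ in $H$.

By Gasch\"utz's theorem \cite[III.4.2 and III.4.5]{Huppert} the group $V=F(L)/\Phi(L)$ is a completely reducible $L$-module with kernel $F(L)$.
If $A_p\leq F(L)$ then $A_p$ is normal in $G$, and hence central, contrary to $p\in\rho(G)$.
So $[V,O^{p'}(L)]$ is a non-zero $H$-submodule on which $O^{p'}(L)$ has no non-zero fixed point, and $A_p$ acts non-trivially on each of its irreducible $H$-submodules.
Thus if $V_1\oplus\dots\oplus V_s$ is the socle of the $H$-module $V$, with each $V_j$ irreducible, then every $A_p$ acts non-trivially on some $V_j$.

Let $\pi_j$ be the set of $p\in\pi$ for which $A_p$ acts non-trivially on $V_j$.
A chief factor whose order is a power of a Burnside prime is central, so the characteristic of $V_j$ is not in $\pi_j$.
By Proposition~\ref{Irreducible}, applied to $H/C_H(V_j)$, there is $v_j\in V_j$ which is fixed by no Sylow $p$-subgroup of $H$ for any $p\in\pi_j$.
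Let $y\in F(L)$ be a preimage of $v_1+\dots+v_s$.
For $p\in\pi$ every Sylow $p$-subgroup of $G$ lies in $L$, and so none of them centralises $y$.
\end{proof}
\end{thm}

We now prove Theorem~\ref{Main}.
Let $\Delta$ be the set of Burnside primes in $\rho(G)$, and let $K$ be the intersection of the normal $p$-complements for $p\in\Delta$, with $K=G$ if $\Delta$ is empty.
Then $K$ is a $\Delta'$-group and $G/K$ is an abelian $\Delta$-group.
Fix a chief series through $K$.

For $r\in\rho(G)\setminus\Delta$ let $R$ be a Sylow $r$-subgroup of $G$, so that $R\leq K$, and put $m_r=|N_K(R):C_K(R)|$.
Let $\Gamma_1$ be the set of these primes with $m_r>1$, and $\Gamma_2$ the set with $m_r=1$.

\paragraph{\underline{Step 1: The choice of a coset of $K$.}}
We find $\Delta_0\subseteq\Delta$ and a $\Delta_0$-element $aK$ of $G/K$ such that
\begin{equation}\label{coset}
 2|\rho(x)\cap\Gamma_2|\geq|\Gamma_2|+|\Delta_0|\quad\text{for all }x\in aK.
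\end{equation}

For $r\in\Gamma_2$ put $K_r=KC_G(R)$.
If $K_r=G$ then $N_G(R)=N_K(R)C_G(R)=C_G(R)$, contrary to $r\notin\Delta$.
So $K_r$ is a proper normal subgroup.
It contains the centraliser of every Sylow $r$-subgroup, and hence $r\in\rho(x)$ whenever $x\notin K_r$.
Assign $r$ to one prime divisor of $|G:K_r|$.
Let $\Delta_0$ be the set of primes $p$ to which some $r$ is assigned, and let $n_p$ be the number of such $r$.

Let $p\in\Delta_0$.
An element of the Sylow $p$-subgroup of $G/K$ lies outside, on average, at least $n_p/2$ of the subgroups $K_r/K$ with $r$ assigned to $p$.
The identity lies outside none of them.
Hence some element lies outside more than $n_p/2$ of them, and so outside at least $(n_p+1)/2$.
Let $aK$ be the product of these elements for $p\in\Delta_0$.
Each of them is a power of $aK$, and (\ref{coset}) follows.

\paragraph{\underline{Step 2: The primes in $\Gamma_1$.}}
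From now on averages are taken over $x\in aK$.
By Lemma~\ref{Average} the average of $2|\rho(x)\cap\Gamma_1|$ is at least
\[
 \sum_{r\in\Gamma_1}2\left(1-\frac1{m_r}\right).
\]
This is at least $|\Gamma_1|$, and it is greater than $|\Gamma_1|$ if some $m_r\geq3$.

\paragraph{\underline{Step 3: The remaining Burnside primes.}}
Let $\Delta_1$ be an admissible subset of $\Delta\setminus\Delta_0$, and let $\tau(x)$ be the set of $p\in\Delta_1$ for which $x$ is $p$-rigid.
If a proportion $\beta$ of the elements of $aK$ are $p$-rigid, then by Lemma~\ref{Half} a proportion of at least $(1-\beta)/2$ have $p\in\rho(x)$.
Hence the average of $2|\rho(x)\cap\Delta_1|+|\tau(x)|$ is at least $|\Delta_1|$.
Together with Steps 1 and 2, this shows that the average of $2|\rho(x)|+|\tau(x)|$ is at least
\begin{equation}\label{total}
 |\Gamma_1|+|\Gamma_2|+|\Delta_0|+|\Delta_1|,
\end{equation}
and that it exceeds this number if some $m_r\geq 3$.

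\paragraph{\underline{Step 4: Some $x\in aK$ satisfies $2|\rho(x)|+|\tau(x)|\geq|\rho(G)|$.}}
If $G$ is soluble with abelian Sylow $2$-subgroups and $3$-subgroups, take $\Delta_1=\Delta\setminus\Delta_0$.
Then (\ref{total}) equals $|\rho(G)|$ and we are done.

Otherwise take $\Delta_1=\Delta\setminus(\Delta_0\cup\{2,3\})$.
We claim that some $r\in\{2,3\}$ lies in $\Gamma_1$ and has $m_r\geq3$.
If a Sylow $r$-subgroup $R$ is non-abelian, then $r\in\rho(G)\setminus\Delta$ and $m_r\geq|R:Z(R)|\geq4$.
In the remaining case $K$ is not soluble and has abelian Sylow $2$-subgroups.
By the Feit--Thompson theorem $K$ has no normal $2$-complement, so by Burnside's theorem $m_2$ is an odd number greater than $1$.
This proves the claim.

It follows that at most one of $2$ and $3$ lies in $\Delta$, so (\ref{total}) is at least $|\rho(G)|-1$.
The average of the integer $2|\rho(x)|+|\tau(x)|$ is strictly greater than this, and the required $x$ exists.

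\paragraph{\underline{Step 5: The element $y$.}}
Since $K$ is a $\Delta'$-group and $aK$ is a $\Delta_0$-element, no prime in $\tau(x)$ divides the order of $x$.
By Theorem~\ref{OneClass} there is $y\in G$ with $\tau(x)\subseteq\rho(y)$.
Therefore
\[
 |\rho(G)|\leq2|\rho(x)|+|\rho(y)|\leq3\sigma(G),
\]
and Theorem~\ref{Main} is proved.

\subsection{The constant is best possible}

That no smaller constant will do is due to Casolo and Dolfi \cite{CasDol96}.
We give a short family of examples so that both halves of the answer can be checked here.

Let $T$ be the direct product of $n$ cyclic groups of order $2^n$, and put $t=|T|$.
Choose pairwise distinct primes greater than $3$, namely a prime $p_\psi$ for each linear character $\psi$ of $T$, and two further primes $r_\psi$ and $r'_\psi$ for each $\psi$ of order $2^n$.
Put $H=T\times\prod_\psi C_{p_\psi}$.

Let $V_\psi$ be a finite field of characteristic $3$ which contains a root of unity of order $2^np_\psi$.
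We let $T$ act on $V_\psi$ by scalars through $\psi$, we let $C_{p_\psi}$ act faithfully by scalars, and we let the other factors of $H$ act trivially.
For $\psi$ of order $2^n$ let $U_\psi$ be cyclic of order $r_\psi r'_\psi$, with $H$ acting through the sign character $\psi^{2^{n-1}}$ of $T$.
Let $V$ be the direct sum of all the $V_\psi$ and $U_\psi$, and put $G=V\rtimes H$.
This group is metabelian, and
\[
 |\rho(G)|\geq t+2t(1-2^{-n}).
\]

Each element of $G$ is conjugate to some $vh$ with $h\in H$ and $v\in C_V(h)$, which has class size $|V:C_V(h)|\cdot|H:C_H(v)|$.
Let $s$ be the component of $h$ in $T$.
The prime $p_\psi$ divides this class size only if $\psi(s)=1$, while $r_\psi$ and $r'_\psi$ divide it only if $\psi(s)$ has order $2^n$.
If $s$ is a square the second condition never holds, so allowing for the primes $2$ and $3$ we get $|\rho(vh)|\leq t+2$.
Otherwise $s$ has order $2^n$, and the two conditions hold for $2^{-n}t$ and $t/2$ characters respectively.
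Thus
\[
 \sigma(G)\leq t(1+2^{-n})+2,
\]
and so $|\rho(G)|/\sigma(G)$ tends to $3$ as $n$ tends to infinity.

\end{document}
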